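\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{SHORT PROOFS FOR THE BALLISTIC AGGREGATION EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Escobedo and Mischler on ballistic
aggregation with rate $|p-q|^\gamma$, $0\le\gamma\le2$: even measure solutions
exist, they are unique, and their moment of order $\gamma$ is comparable to
$1/t$. One increasing iteration gives both existence and uniqueness. One
elementary inequality gives both decay bounds, with explicit constants. For the
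constant rate, we deduce their convergence to self-similarity from the central
limit theorem.
\end{abstract}

\section{Introduction}

This note deals with a gas of particles which stick together when they collide.
A particle is described by $y=(m,p)\in Y=(0,\infty)\times\R^d$, where $m$ is its
mass and $p$ its impulsion. Two particles $y,y'$ merge into $y+y'$ at a symmetric
rate $a(y,y')\ge0$. The distribution $f_t\ge0$ of the particles then obeys
\begin{equation}\label{eq}
\partial_t f=Q(f)=Q_1(f)-Q_2(f),\qquad f_0=f_{in},
\end{equation}
where, with the notation $\br{\varphi}{f}=\int\varphi\,df$,
\begin{align*}
\br{\varphi}{Q_1(f)}&=\frac12\iint a(y,y')\,\varphi(y+y')\,f(dy)f(dy'),\\
\br{\varphi}{Q_2(f)}&=\iint a(y,y')\,\varphi(y)\,f(dy)f(dy').
\end{align*}
When $a$ does not involve the masses, these can be integrated out, and
\eqref{eq} is then posed for $y=p\in\R^d$.

The theorem which Escobedo and Mischler call their main result
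\cite[Section~3]{EM} concerns $a(p,q)=|p-q|^\gamma$. It is
Theorem~\ref{main} below. Their proof builds on the work of Fournier and Mischler
\cite{FM} and has three parts. We compare them with ours in turn.
\begin{itemize}
\item {\bf Existence.} In \cite{EM}, one solves nonlinear problems with truncated
rates by a fixed point theorem, bounds their moments, and passes to a weak limit.
Here the solution is the supremum of an explicit increasing sequence. No
auxiliary nonlinear problem and no compactness are needed.
\item {\bf Uniqueness.} In \cite{EM}, one proves a differential inequality for the
total variation of signed measures, by duality and regularization, and then a
stability estimate. Here every solution lies above the same sequence, and a
conservation law forces equality.
\item {\bf Decay.} In \cite{EM}, the space of pairs $(p,q)$ is divided into
regions, which are treated by a Taylor expansion and by positivity arguments. The
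constants are not explicit, and $\gamma=2$ is handled separately, for radial
data. Here Lemma~\ref{lem:decay} covers all pairs and all $\gamma$, and the result
follows for all even data.
\end{itemize}

The monotone method is due to Arkeryd \cite{Ar}. The form used here, in which the
accumulated dissipation is fed back into the iteration, is due to Gr\"unfeld
\cite{G1,G2}, who developed it in abstract ordered Banach spaces and applied it to
Smoluchowski's equation among others. Related monotone truncations appear in
Norris \cite{No} and, for even data and bilinear rates, in Heydecker and Patterson
\cite{HP}. The symmetrization \eqref{sym} and the use of the sign in \eqref{sign}
come from \cite{FM,EM}. Our contribution is Lemma~\ref{lem:decay}, together with
the observation that this sign makes the dissipation of $1+|p|^2$ an increasing
functional of an even measure, although this weight is not subadditive.
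Gr\"unfeld's scheme can therefore be run directly on compactly supported measures,
where it takes about a page. No result of these papers is assumed.

Section~2 contains the proof of the main theorem. Section~3 is independent of it
and treats the other principal result of \cite{EM}, the convergence to
self-similarity for $a=1$. The ideas there are classical: the series solution for
the constant rate, its probabilistic reading (see \cite{DT}), and R\'enyi's limit
theorem for geometric sums (see \cite{GK}). The double scaling in mass and
impulsion was described by Krapivsky and Ben-Naim \cite{KB}.

\section{The impulsion dependent rate $a=|p-q|^\gamma$}

Fix $d\ge1$ and $\gamma\in[0,2]$, with the convention $0^0=1$. Let $M^1$ be the
space of finite Borel measures on $\R^d$, and $M^1_\beta$ the subspace of those
which integrate $1+|p|^\beta$. A measure is \emph{even} if it is invariant under
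$p\mapsto-p$, and \emph{radial} if it is invariant under $SO(d)$. We write
$M_\beta(t)=\br{|p|^\beta}{f_t}$. A \emph{solution} is a weakly continuous family
of nonnegative measures which satisfies \eqref{eq} in the sense of distributions,
that is,
\begin{equation}\label{weak}
f_t=f_{in}+\int_0^tQ(f_s)\,ds
\end{equation}
against every test function in $C_c^\infty(\R^d)$.

\begin{theo}\label{main}
Let $\alpha\ge2$ be an integer and let $0\le f_{in}\in M^1_{2\alpha}$ be even.

\smallskip
(i) For every $T\in(0,\infty)$, equation \eqref{eq} has exactly one even solution
$$
f\in C([0,T);M^1\text{-weak})\cap L^\infty(0,T;M^1_{2\alpha}).
$$
It is radial if $f_{in}$ is radial. For $\beta\in[0,1]$ the moment $M_\beta$ is
nonincreasing, and it decreases strictly unless $f_{in}$ is carried by $\{0\}$.

\smallskip
(ii) For every $t\ge0$,
\begin{equation}\label{decay}
\frac{M_\gamma(0)}{1+k_1M_\gamma(0)\,t}\le M_\gamma(t)\le
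\frac{M_\gamma(0)}{1+k_2M_\gamma(0)\,t},
\end{equation}
where $k_1=2$, $k_2=(2-2^{\gamma/2})/4$ if $\gamma<2$, and $k_2=2/d$ if $\gamma=2$.
\end{theo}

We use the weights
$$
w(p)=1+|p|^2,\qquad W(p)=1+|p|^{2\alpha},
$$
which satisfy $w^2\le4W$. The Cauchy--Schwarz inequality gives
$|p-q|^2\le w(p)w(q)$. Since $w\ge1$, it follows that
\begin{equation}\label{product}
a(p,q)\le w(p)\,w(q).
\end{equation}
Together with $w(p+q)\le2w(p)+2w(q)$, this yields
$\br{w}{Q_1(f)+Q_2(f)}\le3\br{w}{f}\br{w^2}{f}$. For a solution in
$L^\infty(0,T;M^1_4)$, equation \eqref{weak} is therefore an identity between
finite measures, and it may be tested against any Borel function bounded by a
multiple of $w$.

Set $U=|p+q|^\gamma$ and $V=|p-q|^\gamma$, and note that
\begin{equation}\label{sign}
(U-V)\;p\cdot q\ge0.
\end{equation}
If $f$ and $\varphi$ are even and the integrals converge, averaging over $q$ and
$-q$ gives
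\begin{equation}\label{sym}
\br{\varphi}{Q(f)}=\frac14\iint K_\varphi(p,q)\,f(dp)f(dq),
\end{equation}
with the kernel, symmetric in $p$ and $q$,
$$
K_\varphi=V\,[\varphi(p+q)-\varphi(p)-\varphi(q)]
+U\,[\varphi(p-q)-\varphi(p)-\varphi(q)].
$$

\subsection{Existence and uniqueness in Theorem~\ref{main}}

\begin{lem}\label{lem:mom}
We have $K_w\le0$. Moreover, every even, compactly supported $0\le f\in M^1$
satisfies
\begin{equation}\label{povzner}
\br{W}{Q(f)}\le4^{\alpha+1}\br{w}{f}\br{W}{f}.
\end{equation}
\end{lem}

\noindent\textbf{Proof of Lemma~\ref{lem:mom}.}
By \eqref{sign}, $K_w=-(U+V)-2(U-V)\,p\cdot q\le0$. Next, let $|q|\le|p|$.
In the expansion of $(|p|^2\pm2p\cdot q+|q|^2)^\alpha$, we keep the terms of
degree $0$ and $1$ in $q$ and bound the others. This gives
$$
|p\pm q|^{2\alpha}\le|p|^{2\alpha}\pm2\alpha|p|^{2\alpha-2}\,p\cdot q
+4^\alpha|p|^{2\alpha-2}|q|^2.
$$
By \eqref{sign}, the terms in $p\cdot q$ make a nonpositive contribution to $K_W$.
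Since $U+V\le8|p|^\gamma$ and $\gamma\le2$, we are left with
$$
K_W\le4^\alpha(U+V)\,|p|^{2\alpha-2}|q|^2\le8\cdot4^\alpha\,W(p)\,w(q).
$$
The symmetric bound holds for $|p|\le|q|$, and \eqref{sym} gives \eqref{povzner}.
\qed

\medskip
For $0\le f\in M^1_4$ and a number $h\ge0$, define
$$
\DD(f)=-\frac14\iint K_w\,f(dp)f(dq),\qquad
P(f,h)=Q(f)+\big(\br{w}{f}+h\big)\,wf.
$$
For even $f$ we have $\br{w}{Q(f)}=-\DD(f)$. \emph{Both $\DD$ and $P$ are
nonnegative and nondecreasing in their arguments.} For $\DD$ this follows from
$K_w\le0$. For $P$ it follows from \eqref{product} and the formula
\begin{equation}\label{P}
P(f,h)=Q_1(f)+\Big(h\,w(p)+\int[w(p)w(q)-a(p,q)]\,f(dq)\Big)f.
\end{equation}
Below, $h$ records the amount of $w$ dissipated so far, so that $\br{w}{f}+h$
should keep the constant value
$$
\lambda=\br{w}{f_{in}}.
$$

\noindent\textbf{Proof of Theorem~\ref{main}\,(i).}
Start from $f^0=0$, $h^0=0$, and set, for $t\ge0$,
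\begin{equation}\label{iter}
\begin{aligned}
f^{n+1}_t&=e^{-\lambda wt}\,\mathbf 1_{|p|\le n}\,f_{in}
+\int_0^te^{-\lambda w(t-s)}P(f^n_s,h^n_s)\,ds,\\
h^{n+1}_t&=\int_0^t\DD(f^n_s)\,ds.
\end{aligned}
\end{equation}
By induction, both sequences are nonnegative and nondecreasing in $n$. Also, each
$f^n_t$ is even, is radial if $f_{in}$ is, is supported in a ball independent of
$t$, and is $C^1$ in $t$ for the total variation norm.

\smallskip\noindent{\sl Step 1. Bounds.}
With $c=4^{\alpha+1}\lambda$, we claim that
\begin{equation}\label{bounds}
\br{w}{f^n_t}+h^n_t\le\lambda,\qquad \br{W}{f^n_t}\le e^{ct}\br{W}{f_{in}}.
\end{equation}
This is clear for $n=0$. If it holds for $n$, then
$$
\partial_tf^{n+1}=P(f^n,h^n)-\lambda wf^{n+1}
\le Q(f^n)+\lambda w\,(f^n-f^{n+1})\le Q(f^n).
$$
Hence $f^{n+1}_t\le f_{in}+\int_0^tQ(f^n_s)\,ds$. Testing against $w$ gives
$\br{w}{f^{n+1}_t}\le\lambda-h^{n+1}_t$. Testing against $W$ and using
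\eqref{povzner} gives
$\br{W}{f^{n+1}_t}\le\big(1+\int_0^tc\,e^{cs}ds\big)\br{W}{f_{in}}$. These are the
bounds \eqref{bounds} for $n+1$.

\smallskip\noindent{\sl Step 2. Existence.}
Let $f_t$ and $h_t$ be the increasing limits of $f^n_t$ and $h^n_t$. They satisfy
\eqref{bounds}, and the measure $f_t$ inherits the symmetries of the iterates. By
monotone convergence, $h_t=\int_0^t\DD(f_s)\,ds$. In view of \eqref{P}, monotone
convergence also applies to each term of
$$
f^{n+1}_t+\lambda\int_0^twf^{n+1}_s\,ds
=\mathbf 1_{|p|\le n}\,f_{in}+\int_0^tP(f^n_s,h^n_s)\,ds,
$$
and the limits are finite. Writing
$\delta_t=\lambda-\br{w}{f_t}-h_t\in[0,\lambda]$, we obtain
$$
f_t=f_{in}+\int_0^t\big(Q(f_s)-\delta_s\,wf_s\big)\,ds.
$$
Since $\br{w^2}{f_s}$ is locally bounded, we may test against $w$, and we find
$$
\delta_t=\int_0^t\delta_s\,\br{w^2}{f_s}\,ds.
$$
Gronwall's lemma gives $\delta=0$. Thus $f$ satisfies \eqref{weak} for all $t\ge0$.
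In particular it is continuous in total variation.

\smallskip\noindent{\sl Step 3. Uniqueness.}
Let $g\in L^\infty(0,T;M^1_4)$ be an even solution with the same datum, and put
$\ell_t=\int_0^t\DD(g_s)\,ds$. Testing \eqref{weak} against $w$ gives
$\br{w}{g_t}+\ell_t=\lambda$, so that $Q(g)=P(g,\ell)-\lambda wg$. On each ball $w$
is bounded, and we may use the integrating factor $e^{\lambda wt}$ in \eqref{weak}.
This gives
$$
g_t=e^{-\lambda wt}f_{in}+\int_0^te^{-\lambda w(t-s)}P(g_s,\ell_s)\,ds.
$$
Comparing with \eqref{iter}, we get $f^n\le g$ and $h^n\le\ell$ by induction. Hence
$f\le g$ and $h\le\ell$. But
$$
\br{w}{g_t-f_t}+(\ell_t-h_t)=\lambda-\lambda=0,
$$
and therefore $g=f$.

\smallskip\noindent{\sl Step 4. Low moments.}
For $\beta\in[0,1]$, subadditivity gives
$$
\br{|p|^\beta}{Q(f_t)}=\frac12\iint a(p,q)\,
\big[|p+q|^\beta-|p|^\beta-|q|^\beta\big]\,f_t(dp)f_t(dq)\le0.
$$
The integrand is negative near $(p,-p)$ for every $p\ne0$, and
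$f_t\ge e^{-\lambda wt}f_{in}$. So the inequality is strict unless the even measure
$f_{in}$ is carried by $\{0\}$. \qed

\subsection{The decay estimate in Theorem~\ref{main}}

Set $A=|p|^\gamma$ and $B=|q|^\gamma$. By \eqref{weak} and \eqref{sym}, the function
$M_\gamma$ is locally Lipschitz, and for almost every $t$
\begin{equation}\label{Mgamma}
-M_\gamma'=\frac14\iint\Delta\;f_t(dp)f_t(dq),\qquad\Delta=(A+B)(U+V)-2UV.
\end{equation}

\begin{lem}\label{lem:decay}
For all $p,q\in\R^d$ and $\gamma\in[0,2]$,
$$
(2-2^{\gamma/2})\,AB+\tfrac12(U-V)^2\le\Delta\le8AB.
$$
\end{lem}

\noindent\textbf{Proof of Lemma~\ref{lem:decay}.}
For $\gamma=0$ the claim reads $1\le2\le8$. Otherwise let $s=\gamma/2\in(0,1]$, and
assume by symmetry that $x=|p|^2\ge y=|q|^2$. Then $U$ and $V$ are the numbers
$(x+y\pm2p\cdot q)^s$, so $U+V\ge A$. The function $z\mapsto z^s$ is concave, so its
increment on $[x,x+y]$ is at most its increment on $[y,2y]$, and
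\begin{equation}\label{concave}
\tfrac12(U+V)\le(x+y)^s\le A+(2^s-1)B\le A+B.
\end{equation}
This proves the lower bound, because
$$
\Delta-\tfrac12(U-V)^2=(U+V)\big(A+B-\tfrac12(U+V)\big)\ge A\,(2-2^s)B.
$$
For the upper bound, we have $|p+q|\,|p-q|\ge(p+q)\cdot(p-q)=x-y$. By subadditivity,
$\sqrt{UV}\ge(x-y)^s\ge A-B\ge0$. With \eqref{concave}, this gives
$\Delta\le2(A+B)^2-2(A-B)^2=8AB$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}\,(ii).}
Inserting Lemma~\ref{lem:decay} into \eqref{Mgamma}, we get
\begin{equation}\label{riccati}
k_2M_\gamma^2\le-M_\gamma'\le2M_\gamma^2.
\end{equation}
For $\gamma<2$ the left inequality comes from the term in $AB$. For $\gamma=2$ it
comes from $\frac12(U-V)^2=8(p\cdot q)^2$ and
$$
\iint(p\cdot q)^2f_t(dp)f_t(dq)=\sum_{i,j}\br{p_ip_j}{f_t}^2
\ge\sum_i\br{p_i^2}{f_t}^2\ge\frac{M_2^2}{d}.
$$
If $M_\gamma(0)=0$, then $M_\gamma\equiv0$ by \eqref{riccati}. Otherwise $M_\gamma$
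stays positive, since $M_\gamma'\ge-2M_\gamma(0)M_\gamma$. We then integrate
$k_2\le(1/M_\gamma)'\le2$ to obtain \eqref{decay}. \qed

\begin{rem}
For $\gamma=2$ we have $\Delta=8(p\cdot q)^2$, and both constants are optimal. The
lower bound in \eqref{decay} is an equality for data carried by a line through the
origin. The upper bound is an equality for radial data.
\end{rem}

\section{The constant rate $a=1$}

As in \cite[Section~5]{EM}, we take $d=1$ and keep the mass variable. Equation
\eqref{eq} becomes
\begin{equation}\label{const}
\partial_tf=\tfrac12\,f*f-f\int_Yf,
\end{equation}
where $*$ is the convolution in $(m,p)$. The following statement contains the
convergence theorem of \cite{EM}. It requires no regularity of the datum, and
evenness is weakened to zero total impulsion.

\begin{theo}\label{th:const}
Let $0\le f_{in}\in L^1(Y;(1+m+p^2)\,dm\,dp)$ be nonzero, with $\int_Yp\,f_{in}=0$.
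Set
$$
N=\int_Yf_{in},\qquad\rho=\int_Ym\,f_{in},\qquad\sigma=\int_Yp^2f_{in},\qquad
u=u(t)=\frac1{1+Nt/2}.
$$
Then \eqref{const} has a nonnegative solution $f\in C^1([0,\infty);L^1(Y))$ with
datum $f_{in}$, whose transform $F(t,\zeta,\xi)=\int_Ye^{-m\zeta-ip\xi}f_t$ is
\begin{equation}\label{transform}
F(t,\zeta,\xi)=\frac{u^2\,F(0,\zeta,\xi)}{1-\frac12tu\,F(0,\zeta,\xi)},
\qquad\operatorname{Re}\zeta\ge0,\quad\xi\in\R.
\end{equation}
As $t\to\infty$,
\begin{equation}\label{limit}
t^{5/2}f_t(tm,\sqrt t\,p)\rightharpoonup\varphi_\infty(m,p)
=\frac4{\sqrt{2\pi\rho\sigma m}}
\exp\Big(-\frac{2m}\rho-\frac{\rho\,p^2}{2\sigma m}\Big)
\end{equation}
against bounded continuous functions on $Y$. Moreover,
$\phi_t(m,p)=t^{-5/2}\varphi_\infty(m/t,p/\sqrt t)$ solves \eqref{const} for $t>0$.
\end{theo}

\noindent\textbf{Proof of Theorem~\ref{th:const}.}
{\sl Step 1. The solution.}
The power series $g(\tau)=\sum_{n\ge1}\tau^{n-1}f_{in}^{*n}$ converges in $L^1$ for
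$|\tau|<1/N$. It satisfies $g'=g*g$ and $\int g=N/(1-N\tau)$. Put
$$
f_t=u^2g(\tau),\qquad\tau=tu/2=(1-u)/N.
$$
Then $\int f_t=Nu$, $u'=-Nu^2/2$ and $\tau'=u^2/2$. Hence
$\partial_tf=\frac12f*f-Nu\,f$, which is \eqref{const}. Transforming the series term
by term gives \eqref{transform}.

\smallskip\noindent{\sl Step 2. The limit.}
Let $(S_n,T_n)$ be a sum of $n$ independent vectors with density $f_{in}/N$, and let
$\psi$ be bounded and continuous on $Y$. We write the series as an integral over
$x>0$, with $n=\lceil tx\rceil$:
$$
\int_Y\psi(m,p)\,t^{5/2}f_t(tm,\sqrt t\,p)\,dm\,dp
=N(tu)^2\int_0^\infty(1-u)^{n-1}\;
\E\,\psi\Big(\frac{S_n}t,\frac{T_n}{\sqrt t}\Big)\,dx.
$$
Fix $x$ and let $t\to\infty$. Then $tu\to2/N$ and $(1-u)^{n-1}\to e^{-2x/N}$. By the
law of large numbers, $S_n/t$ tends to the constant $\rho x/N$. By the central limit
theorem, $T_n/\sqrt t$ tends in law to $\sqrt{\sigma x/N}\,Z$, with $Z$ standard
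normal. So the pair converges in law. For $t\ge1$ we have $tu(t)\ge u(1)$, and the
integrand is bounded by $\|\psi\|_\infty\,e^{1-u(1)x}$. By dominated convergence and
the substitution $m=\rho x/N$, the limit is
$$
\frac4\rho\int_0^\infty e^{-2m/\rho}\;
\E\,\psi\big(m,\sqrt{\sigma m/\rho}\,Z\big)\,dm=\int_Y\psi\,\varphi_\infty.
$$

\smallskip\noindent{\sl Step 3. Self-similarity.}
Let $G_v$ be the centered Gaussian density of variance $v$. Then
$\phi_t=\frac4{\rho t^2}\,e^{-2m/(\rho t)}\,G_{\sigma m/\rho}(p)$. Since
$G_v*G_{v'}=G_{v+v'}$, we have
$$
\phi_t*\phi_t=\frac{4m}{\rho t^2}\,\phi_t,\qquad\int_Y\phi_t=\frac2t,\qquad
\partial_t\phi_t=\Big(\frac{2m}{\rho t^2}-\frac2t\Big)\phi_t,
$$
and \eqref{const} follows. \qed

\begin{rem}
With $H_0=1/N$, formula \eqref{transform} is the one in \cite{EM}. The profile
\eqref{limit} is the one displayed there, with $\mathcal A=H_0^2\rho$ and
$\mathcal B=H_0^2\sigma$. The definition of $\mathcal B$ printed in \cite{EM} has an
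extra factor $1/2$. That factor is correct for the transform of the profile, but it
must be dropped in the profile itself.
\end{rem}

\end{document}
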